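\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{fact}{Fact}
\newtheorem{remark}{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\head}[1]{\medskip\par\noindent\textbf{#1}:}

\begin{document}
\title{Alignment of Quantum Coset Codes over the $K$-User Quantum Interference Channel: Degrees of Freedom and a Threshold at Five Users}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the transmission of qubits over a $K$-user quantum interference channel ($K$-QIC), in which $K$ optical modes are mixed by a fixed interferometer and no two terminals cooperate. With $N$ photons per mode and loss $\lambda$, an isolated link carries $\log\Lambda+O(1)$ qubits per use, where $\Lambda=\min\{N,1/\lambda\}$. Gaussian interference reduces this to a bounded rate. We design coset codes that give every user $(\frac15-o(1))\log\Lambda$ qubits simultaneously, for every $K$ and almost every interferometer. We prove that no code has sum rate above $\frac K3\log\Lambda+O(1)$, and that almost every interferometer attains the coefficient $\frac K3$ if $K\le4$ and fails to attain it if $K\ge5$. We determine the entire degrees-of-freedom region for almost every interferometer with $K\le4$, and for symmetric interferometers with irrational crosstalk and any $K$. The same codes settle these cases for entanglement-assisted bit streams, and extend to finite-dimensional linear channels.
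\end{abstract}

\section{Introduction}

Consider $K$ transmitter-receiver (Tx-Rx) pairs whose optical modes leak into one another, as in a multimode fibre or a photonic circuit. Each Tx wishes to deliver qubits to its own Rx. The mixing is known to everyone, but neither the Txs nor the Rxs can act jointly to undo it. We ask what fraction of its interference-free quantum capacity each pair can retain.

For bit streams much is known. The Han-Kobayashi strategy \cite{HK} was lifted to two-user quantum channels in \cite{FHSSW,Sen} and evaluated for optical ones in \cite{GSW}. Gouiaa and Padakandla \cite{GP}, whose work is our starting point, showed that coset codes enlarge the known inner bounds for three users, because a Rx can decode a sum of interfering codewords without decoding the summands. In the examples where their bound is shown to be optimal, only one Rx suffers interference. For classical Gaussian channels this principle leads to a sharp law. By aligning the interference at all Rxs at once, each of $K$ users keeps one half of its degrees of freedom (DoF) \cite{CJ,MOMK}.

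For qubits the prior work concerns two modes. A helper who chooses the state of the second input can raise the quantum capacity \cite{KMWY,OMW}, and can make it positive at any nonzero transmissivity \cite{LPGH}. Closest to our work, Wang and Jiang \cite{WJ} showed that ideal Gottesman-Kitaev-Preskill codes, which have infinite energy, pass two quantum messages perfectly through a beam splitter of suitable rational transmissivity. They studied finite energy numerically. Such codes were applied to crosstalk in \cite{KC}, and the multimode extension is raised in \cite{VLWJ}. To our knowledge, it was not known whether the sum quantum DoF grows with $K$ at all. Is there interference alignment for qubits?

We show that there is, and that it obeys a different law. Let $q_j$ be the fraction of the interference-free quantum capacity that user $j$ obtains as this capacity grows. Our \textbf{main contributions} are the following.
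\begin{enumerate}
\item For every $K$ and almost every interferometer, $q_1=\dots=q_K=\frac15$ is achievable (Thm.~\ref{Thm:DoF}).
\item Every code satisfies $2q_i+q_j\le1$ for $i\ne j$ (Thm.~\ref{Thm:Outer}). These inequalities describe the exact DoF region of almost every interferometer with $K\le4$, and of almost every symmetric one for all $K$ (Thm.~\ref{Thm:DoF}). Each user then gets one third.
\item For almost every interferometer with $K\ge5$, no code gives one third to every user (Thm.~\ref{Thm:Five}).
\end{enumerate}
The third statement has no counterpart for generic classical Gaussian channels, where one half is achievable for every $K$.

The difficulty with qubits is that separating signal from interference is not enough. Any record of a message left at another Rx destroys its coherence. Our Txs therefore send superpositions over cosets, chosen to absorb what the other messages would leave behind. This is an alignment condition on the \emph{inverse} of the channel matrix. The superpositions are themselves interference, and must be aligned under the channel matrix. We meet both conditions by placing the matrix on an algebraic curve along which it and its inverse have low degree, and which contains, for each user, a point where that user sees no interference. The degree does not grow with $K$.

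We build on several earlier ideas. Nearly invariant spans of monomials come from \cite{CJ,MOMK}. Multi-level inputs and algebraic conditions on the gains come from \cite{EO,WSV,SB}. The codewords have the Calderbank-Shor-Steane form \cite{CS,St}. The erasure mechanism is that of \cite{WJ}, and can be viewed as cooperative jamming \cite{XU} made coherent in the manner of \cite{Dev}. Our converses use an entropy inequality of De Palma and Trevisan \cite{DT}. From it we obtain bosonic versions of the sumset inequalities of \cite{KV,Ruz}, and run a sum-product argument of the kind found in \cite{BKT}. Additive combinatorics was brought to interference channels in \cite{EO}.

These findings show that algebraic codes are optimal to first order on fully connected quantum channels, and that their advantage over Gaussian signalling is unbounded. We leave open the exact DoF of a generic channel with $K\ge5$. Our inner bounds for interferometers are asymptotic in $\Lambda$, and we have not optimized their lower-order terms.

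\head{Organization} Sec.~\ref{Sec:Prelim} states the problem. Sec.~\ref{Sec:Ex} explains the role of coset codes through an example. We then proceed in three steps. Step I (Sec.~\ref{Sec:Code}) turns an algebraic condition into a code. Step II (Sec.~\ref{Sec:StepII}) proves the outer bound and verifies the condition. Step III (Sec.~\ref{Sec:StepIII}) treats five or more users. Supporting propositions are proved in the appendices.

\section{Preliminaries and Problem Statement}\label{Sec:Prelim}

Logarithms are binary, $K\ge2$, and $[K]=\{1,\dots,K\}$. An underline denotes a $K$-tuple, and $\ul1_{\mc K}$ is the indicator vector of $\mc K\subseteq[K]$, with $\ul1=\ul1_{[K]}$. We write $H$ for entropy and $g(x)=(x+1)\log(x+1)-x\log x$. The function $g$ is concave and increasing, and $g(x)=\log(ex)+o(1)$ as $x\to\infty$. A state of $n$ modes with mean photon number $n\nu$ has entropy at most $ng(\nu)$. Coherent states are written $\ket\alpha_{\rm c}$; two of them have overlap of modulus $e^{-|\alpha-\alpha'|^2/2}$. In contrast, $\ell^2(\mc X)$ has an orthonormal basis $\ket x$, $x\in\mc X$.

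A $K$-QIC is specified by a loss $\lambda\in[0,\frac12]$ and a $K\times K$ unitary matrix $U=(u_{ij})$ with no zero entry. We write $V=(v_{ij})=U^{-1}$. In one use, each Tx supplies a mode, which passes through a pure-loss channel of transmissivity $1-\lambda$. The interferometer $\hat U\ket{\ul\alpha}_{\rm c}=\ket{U\ul\alpha}_{\rm c}$ is then applied, and Rx $i$ gets output mode $i$.

\begin{definition}
A code of block-length $n$ consists, for each $j$, of an encoding channel from a $d_j$-dimensional message to $n$ modes and a decoding channel back. Each message is maximally entangled with its own reference $R_j$. The error is one minus the fidelity between the initial and decoded joint states. Each encoder must emit at most $nN$ photons on average.
\end{definition}

\begin{definition}
The capacity region $\mc Q(N,\lambda)$ is the set of $\ul Q\ge0$ for which some sequence of codes has $n\to\infty$, vanishing error and $\liminf\frac1n\log d_j\ge Q_j$ for all $j$. Put $\Lambda=\min\{N,1/\lambda\}$. The DoF region $\mc D(U)$ is the set of $\ul q\ge0$ such that, for each $\epsilon\in(0,1)$, we have $(1-\epsilon)\ul q\log\Lambda\in\mc Q(N,\lambda)$ whenever $\Lambda$ is large enough.
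\end{definition}

An isolated link has quantum capacity $g((1-\lambda)N)-g(\lambda N)=\log\Lambda+O(1)$ \cite{WQ}, which explains the normalization. Both regions are convex, by time sharing. The polytope that will appear is
\[
\mc P=\{\ul q\ge0:\ 2q_i+q_j\le1\text{ for all }i\ne j\}.
\]
If $q_1\ge q_2$ are the two largest coordinates of $\ul q\in\mc P$, then
\begin{equation}\label{Eq:Corners}
\ul q\le 3q_2\cdot\tfrac13\ul1+2(q_1-q_2)\cdot\tfrac12\ul1_{\{1\}},
\end{equation}
and the two weights sum to at most one. So $\mc P$ is achieved once the points $\frac13\ul1$ and $\frac12\ul1_{\{i\}}$ are. Adding the defining inequalities gives $\sum_jq_j\le K/3$, with equality only at $\frac13\ul1$.

\begin{definition}
$U$ is \emph{generic} if its $K^2$ entries are algebraically independent over $\Q$. It is \emph{symmetric} if its diagonal entries are all equal and its off-diagonal entries are all equal.
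\end{definition}

Haar-almost every $U$ is generic. Indeed, the unitary group is connected and Zariski dense in $GL_K(\C)$, so a nonzero polynomial in the entries vanishes on a null set. We use two standard facts.

\begin{fact}\label{Fact:Fano}
Let $\dim R=d$, and let $B$ be obtained from $A$ by a channel. Suppose a decoder acting on $B$ produces fidelity $f$ with a maximally entangled state of $R$. Put $c=(2f-1)\log d-1$. Then $-H(R|B)\ge c$, $I(R;B)\ge2c$ and $H(A)\ge c$.
\end{fact}

To see this, note that a state $(I/d)\otimes\sigma$ passes the test for the maximally entangled state with probability $d^{-2}$. Monotonicity of relative entropy gives $\log d-H(R|B)\ge2f\log d-1$. Finally, both $H(R)$ and $H(A)$ are at least $-H(R|B)$.

\begin{fact}[Hashing bound, a case of \cite{Dev}]\label{Fact:Hash}
A memoryless channel that applies to $M$ qudits of dimension $d$ a Weyl (generalized Pauli) operator drawn from a distribution $p$ has quantum capacity at least $M\log d-H(p)$.
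\end{fact}

\section{Strict Suboptimality of Gaussian Signalling and the Role of Coset Codes}\label{Sec:Ex}

We first record what is possible against Gaussian interference. This covers silent users, thermal or squeezed light, and arbitrary mixtures of coherent states. The observation is essentially known \cite{OMW}.

\begin{proposition}\label{Prop:Gauss}
If every Tx $j\ne i$ emits a mixture of $n$-mode Gaussian states, then $Q_i\le\max\{0,\log\frac\eta{1-\eta}\}$, where $\eta=(1-\lambda)|u_{ii}|^2$.
\end{proposition}
\begin{proof}
See Appendix \ref{App:Ex}.
\end{proof}

User $i$ thus has no DoF, and no rate at all if $|u_{ii}|^2\le\frac12$. A finite-dimensional example shows how coset codes do better.

\begin{example}\label{Ex:F64}
Let $K\ge3$ be odd, and let $z$ generate the multiplicative group of $\F_{64}$. Every input and output is $\ell^2(\F_{64})$, that is, six qubits. The channel is the unitary $\ket{\ul x}\mapsto\ket{\ul y}$ with
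\[
y_i=x_i+(1+z)(x_1+\dots+x_K).
\]
\end{example}

\begin{proposition}\label{Prop:F64}
The quantum capacity region of Ex.~\ref{Ex:F64} is exactly $6\mc P$.
\end{proposition}
\begin{proof}
The all-ones matrix $\Pi$ is idempotent over $\F_{64}$. So the channel matrix $G=I+(1+z)\Pi$ has inverse $I+(1+z^{-1})\Pi$. Let Tx $j$ encode $b_j\in\F_4$ as
\[
\tfrac12\sum_{t_j\in\F_4}\ket{z^{-1}b_j+(1+z^{-1})t_j}.
\]
With $s_j=t_j+\sum_{l\ne j}b_l$, the input is $\ul x=G^{-1}\ul b+(1+z^{-1})\ul s$. Hence
\begin{equation}\label{Eq:Ex}
y_i=b_i+(1+z^{-1})s_i+(z+z^{-1})\textstyle\sum_js_j.
\end{equation}
The elements $1$, $1+z^{-1}$, $z+z^{-1}$ form a basis over $\F_4$, so Rx $i$ can split off $b_i$ unitarily. What remains is a uniform superposition over $\ul s\in\F_4^K$, which does not depend on $\ul b$. Every user has sent two qubits without error.

Next replace $\F_4$ by $\F_8$, fix $t_1=0$, and fix $b_j=0$ for $j\ne1$. Then \eqref{Eq:Ex} holds with $s_1=0$. We have $z+z^{-1}\notin\F_8$, since otherwise $z^8=z^{\pm1}$. So Rx 1 can again split off $b_1$, and receives three qubits. By \eqref{Eq:Corners}, all of $6\mc P$ is achievable. The converse is in Appendix \ref{App:Ex}.
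\end{proof}

\begin{remark}
In the first code, the three basis elements hold the message, the user's own coset variable, and the sum of all coset variables. This accounts for the fraction one third. The example relies on a subfield preserved by the ratios of the cross gains. A generic interferometer offers no such finite structure, and we must construct an approximate one.
\end{remark}

\section{A Coset Code Strategy to Align Quantum Interference}\label{Sec:Code}

Our first step isolates the algebraic property used in Ex.~\ref{Ex:F64}.

\begin{definition}\label{Def:Align}
Let $\mc K\subseteq[K]$ be nonempty. We call $U$ \emph{$(\mc K,w)$-aligned} if there is a subfield $F\subseteq\C$ for which the spaces
\[
J_i=\spn_F\{u_{ij}v_{jl}:\ l\in\mc K,\ j\ne l\}
\]
satisfy $1\notin J_i$ and $\dim_FJ_i\le w-1$ for $i\in\mc K$, and $\dim_FJ_i\le w$ for $i\notin\mc K$.
\end{definition}

\begin{theorem}\label{Thm:Inner}
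If $U$ is $(\mc K,w)$-aligned, then $\frac1w\ul1_{\mc K}\in\mc D(U)$.
\end{theorem}

\begin{proof}
Fix $\delta\in(0,\frac1{10})$. We first design a code for the \emph{label channel} $\ket{\ul x}\mapsto\ket{U\ul x}$, in which distinct complex numbers label orthogonal states. We then transfer this code to the $K$-QIC.

\head{Code structure} Fix an $F$-basis of each $J_i$. The generators in Defn.~\ref{Def:Align} have finitely many coordinates in these bases. Let $F_m\subseteq F$ be the $\Q$-span of the monomials of degree at most $m$ in those coordinates. Since $\dim_\Q F_m$ grows at most polynomially, we can fix $m$ with
\[
\dim_\Q F_{m+1}\le(1+\delta)a,\qquad a=\dim_\Q F_m.
\]
Let $\Gamma$ be the additive group generated by a $\Q$-basis of $F_m$, and define
\[
\Sigma_j=\sum_{l\in\mc K\setminus\{j\}}v_{jl}\Gamma,\qquad \Omega_i=\sum_ju_{ij}\Sigma_j.
\]
These are free abelian groups of finite rank; fix a basis of each. Every element of $\Omega_i$ lies in $J_i$ and has its $F$-coordinates in $F_{m+1}$. Since $\Gamma\subseteq F$,
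\begin{equation}\label{Eq:Rank}
\operatorname{rank}\Omega_i\le(1+\delta)a\dim_FJ_i,\qquad \Gamma\cap\Omega_i=\{0\}\ \text{ for }i\in\mc K.
\end{equation}

For $j\in\mc K$, let $\mc B_j$ consist of the elements of $\Gamma$ with coordinates in $[L]$, so that $|\mc B_j|=d=L^a$. For $j\notin\mc K$, let $\mc B_j=\{0\}$. Let $\mc T_j$ consist of the elements of $\Sigma_j$ with coordinates in $[\kappa L]$, with $\mc T_j=\{0\}$ if $\Sigma_j=\{0\}$, and put $\mc T=\prod_j\mc T_j$. For $\ul b\in\prod_j\mc B_j$, the element $\sigma_j(\ul b)=\sum_{l\ne j}v_{jl}b_l$ of $\Sigma_j$ has coordinates $O(L)$. We may therefore fix an integer $\kappa$, independent of $L$, such that
\begin{equation}\label{Eq:Folner}
|\mc T\cap(\mc T-\ul\sigma(\ul b))|\ge(1-\delta)|\mc T|\quad\text{for all }\ul b.
\end{equation}

\head{Encoding} Tx $j$ uses the alphabet $\mc X_j=v_{jj}\mc B_j+\mc T_j$ and the map
\[
\ket b\mapsto|\mc T_j|^{-1/2}\sum_{t\in\mc T_j}\ket{v_{jj}b+t},\qquad b\in\mc B_j.
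\]
This is an isometry. Indeed, if $j\in\mc K$, $b\in\Gamma$ and $v_{jj}b\in\Sigma_j$, then $b=\sum_ku_{jk}v_{kj}b\in\Omega_j$, and so $b=0$. The joint input label is $\ul x=V\ul b+\ul t-\ul\sigma(\ul b)$, and the output label is
\begin{equation}\label{Eq:Out}
U\ul x=\ul b+U(\ul t-\ul\sigma(\ul b)).
\end{equation}
The output alphabet $\mc Y_i=\sum_ju_{ij}\mc X_j$ thus lies in $\Gamma\oplus\Omega_i$ if $i\in\mc K$, and in $\Omega_i$ otherwise. These groups have rank at most $(1+\delta)wa$, and the coordinates are $O(L)$. We fix $L$ so large that $\log d\ge1/\delta$ and
\[
|\mc Y_i-\mc Y_i|\le\Delta:=d^{(1+2\delta)w}\quad\text{for all }i.
\]

\head{Decoding} By \eqref{Eq:Rank}, Rx $i\in\mc K$ can apply the isometry $\ket{b+\omega}\mapsto\ket b\ket\omega$, where $b\in\Gamma$ and $\omega\in\Omega_i$. It keeps the first register. The other Rxs discard their outputs.

\head{Error analysis} By \eqref{Eq:Out}, the message $\ket{\ul b}$ becomes $\ket{\ul b}\ket{\phi_{\ul b}}$, where $\phi_{\ul b}$ is the uniform superposition over $U(\mc T-\ul\sigma(\ul b))$. By \eqref{Eq:Folner}, each $\phi_{\ul b}$ has inner product at least $1-\delta$ with the uniform superposition over $U\mc T$. The fidelity is the squared norm of the average of the $\phi_{\ul b}$, and so is at least $1-2\delta$.

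The next proposition packs many uses of the label channel into one use of the $K$-QIC. It is proved in Appendix \ref{App:Mod}.

\begin{proposition}\label{Prop:Mod}
Fix finite sets $\mc X_j\subset\C$, let $\mc Y_i=\sum_ju_{ij}\mc X_j$, and suppose $|\mc Y_i-\mc Y_i|\le\Delta$ for all $i$, where $\Delta\ge2$. As $\Lambda\to\infty$, one use of the $K$-QIC with local encoders and decoders simulates $M=(1-o(1))\log\Lambda/\log\Delta$ parallel uses of the label channel on these alphabets, with error $o(1)$ in diamond norm. Every emitted state has mean photon number at most $N$.
\end{proposition}

Use the label code on each of the $M$ simulated channels. For large $\Lambda$, each user in $\mc K$ then sends $M$ qudits per use, and each qudit has fidelity at least $1-3\delta$.

It remains to add outer codes. Let each Tx apply an independent uniformly random Weyl operator to each qudit, and let its Rx undo it. On average over these operators, the inputs of the other users are maximally mixed, whatever their outer codes. User $i$ therefore sees a memoryless Weyl channel on $M$ qudits, in which each qudit is error-free with probability at least $1-3\delta$. By subadditivity, the error distribution has entropy at most $M(1+6\delta\log d)$. By Fact \ref{Fact:Hash}, user $i$ achieves every rate below
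\[
M(1-7\delta)\log d=\frac{1-7\delta-o(1)}{(1+2\delta)w}\log\Lambda .
\]
The joint error is at most the sum of the users' errors, so its average tends to zero. Fixing a good choice of the Weyl operators removes the shared randomness. As $\delta$ is arbitrary, the theorem follows.
\end{proof}

\section{Degrees of Freedom of the $K$-QIC}

\subsection{Step II: An Outer Bound, and Channels That Can Be Aligned}\label{Sec:StepII}

\begin{theorem}\label{Thm:Outer}
Every $\ul Q\in\mc Q(N,\lambda)$ satisfies
\[
2Q_i+Q_j\le g(\Lambda)-\log|u_{ij}|^2\qquad\text{for all }i\ne j.
\]
In particular, $\mc D(U)\subseteq\mc P$.
\end{theorem}

\begin{proof}
We need two propositions, both proved in Appendix \ref{App:Outer}. Let $A=(A_1,\dots,A_m)$ consist of systems of $n$ modes each. For a matrix $P$ with orthonormal rows, $PA$ denotes the subsystem obtained by applying $P$ to the annihilation operators in each of the $n$ positions. The first proposition is a case of the generalized strong subadditivity of \cite{DT}.

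\begin{proposition}\label{Prop:Sub}
Let $A$ have finite mean photon number, and let $E$ be a further system of finite entropy. Let $P_1$ and $P_2$ each have orthonormal rows, and suppose that together they form an invertible $m\times m$ matrix $P$. Then
\[
H(A|E)\le H(P_1A|E)+H(P_2A|E)-n\log|\det P|^2.
\]
\end{proposition}

From now on, $A_j$ denotes the modes of Tx $j$ after the loss, and $B_i$ the modes of Rx $i$. Let $n\nu_j$ be the mean photon number of $A_j$ after it has been displaced to have zero mean.

\begin{proposition}\label{Prop:Pure}
For any code, the joint state of the $R_jA_j$ is a mixture, indexed by a random variable $Z$, of products $\bigotimes_j\psi^Z_{R_jA_j}$ of pure states, with $\mathbb E\,\nu_j(Z)\le\Lambda$ for all $j$.
\end{proposition}

Consider any state that is a product over the users and has finite mean photon number. Apply Prop.~\ref{Prop:Sub} with $E=R_i$, with $P_1$ equal to row $i$ of $U$, and with $P_2$ selecting all inputs except $A_j$. Here $|\det P|=|u_{ij}|$, and $A_j$ is independent of $(P_2A,R_i)$. We get $H(A_j)\le H(B_i|R_i)-n\log|u_{ij}|^2$. Bounding $H(B_i)$ by its photon number gives
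\begin{equation}\label{Eq:Key}
I(R_i;B_i)+H(A_j)\le ng\Big(\sum_k|u_{ik}|^2\nu_k\Big)-n\log|u_{ij}|^2.
\end{equation}
Now take a code with error $\epsilon$. Apply \eqref{Eq:Key} and Fact \ref{Fact:Fano} for each value of $Z$, and average. Fidelity is linear in the state and $g$ is concave, so
\[
(1-2\epsilon)(2\log d_i+\log d_j)-3\le ng(\Lambda)-n\log|u_{ij}|^2.\qedhere
\]
\end{proof}

Serving one user at a time therefore yields a sum DoF of at most $\frac12$, even when all idle users act as helpers. Alignment makes the sum grow linearly in $K$.

\begin{theorem}\label{Thm:DoF}
\begin{enumerate}
\item[(a)] For every $K$ and every generic $U$, the points $\frac15\ul1$ and $\frac12\ul1_{\{i\}}$, $i\in[K]$, lie in $\mc D(U)$.
\item[(b)] If $K\le4$ and $U$ is generic, then $\mc D(U)=\mc P$.
\item[(c)] For every $K$, if $U$ is symmetric and $|u_{12}|^2$ is irrational, then $\mc D(U)=\mc P$.
\end{enumerate}
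\end{theorem}

Two lemmas reduce the problem to finding enough curves of low degree.

\begin{lemma}\label{Lem:Curve}
Let $z\in\C$ be transcendental over a subfield $F$, and let $c\in\{0,1\}$. Suppose that $U(x)$ and $x^cU(x)^{-1}$ are matrices of polynomials over $F$, each of degree at most $e$. Suppose also that for each $i$, the off-diagonal entries in row $i$ of $U(x)$ vanish at some $z_i\in F$, with $z_i\ne0$ if $c=1$. Then $U(z)$ is $([K],2e+1)$-aligned.
\end{lemma}
\begin{proof}
The matrix $U(z_i)$ is invertible, and the off-diagonal entries in row $i$ of its inverse also vanish. For $j\ne l$, the polynomial $x^cu_{ij}(x)v_{jl}(x)$ therefore vanishes at $z_i$: through $u_{ij}$ if $j\ne i$, and through $v_{il}$ if $j=i$. The polynomials of degree at most $2e$ that vanish at $z_i$ form a space of dimension $2e$, which does not contain $x^c$. Evaluate at $z$ and divide by $z^c$.
\end{proof}

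\begin{lemma}\label{Lem:Gen}
Let $f$ be a rational map from $\C^m$ to $K\times K$ matrices, defined over $\Q$, whose differential is surjective at some point. Then every generic $U$ equals $f(\theta)$ for some $\theta$ whose coordinates are algebraically independent over $\Q$.
\end{lemma}
\begin{proof}
The image of $f$ contains an open set, so the functions $f_{ij}$ are algebraically independent. Thus $f_{ij}\mapsto u_{ij}$ embeds the field they generate into $\C$. The field $\C$ is algebraically closed and has infinite transcendence degree, so this embedding extends to $\Q(x_1,\dots,x_m)$. Let $\theta_k$ be the image of $x_k$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{Thm:DoF}]
By Thms.~\ref{Thm:Inner}, \ref{Thm:Outer} and \eqref{Eq:Corners}, it suffices to verify alignment.

\head{All users, any $K$} Let $C(x)$ be block diagonal, with the blocks
\[
\begin{pmatrix}1+kx^2&x\\ kx&1\end{pmatrix},\qquad k=1,\dots,\lfloor K/2\rfloor,
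\]
and a further entry $1$ if $K$ is odd. Each block has determinant one, so $C(x)$ and $C(x)^{-1}$ both have degree two. Also $C(0)=I$. For diagonal $D$ and invertible $T$, put
\[
U(x)=DTC(x)T^{-1}.
\]
Block $k$ of $C(1)$ has trace $2+k$, so $C(1)$ has $K$ distinct nonzero eigenvalues. Choose $T_0$ so that $C_0=T_0C(1)T_0^{-1}$ is diagonal. At $(D,T,x)=(I,T_0,1)$, variations of $D$ produce all diagonal matrices. Variations of $T$ produce the commutators $[X,C_0]$, which are all matrices with zero diagonal. So the differential is surjective.

By Lemma \ref{Lem:Gen}, a generic $U$ equals $U(z)$, with $z$ transcendental over the field $F$ generated by the entries of $D$ and $T$. Since $U(0)=D$, Lemma \ref{Lem:Curve} applies with $e=2$, $c=0$ and all $z_i=0$. Thus $U$ is $([K],5)$-aligned.

\head{One user, any $K$} Let $\mc K=\{1\}$, and let $F$ be generated by all entries of the generic $U$ except $u_{11}$. The cofactors $v_{j1}\det U$ lie in $F$, so every $J_i$ is contained in $F/\det U$. Since $\det U\notin F$, the matrix $U$ is $(\{1\},2)$-aligned. The same holds for each user, and (a) follows.

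\head{All users, $K\le4$} Appendix \ref{App:Small} shows that a generic $U$ is $([K],3)$-aligned for $K=2,3,4$. This gives (b).

\head{Symmetric channels} Up to a global phase, which does not affect capacity, $U=I+(z-1)\Pi$ with $|z|=1$ and all entries of $\Pi$ equal to $1/K$. Then $V=I+(z^{-1}-1)\Pi$. Since $K^2|u_{12}|^2=2-z-z^{-1}$ is irrational, $z$ is not real, and $1,z,z^{-1}$ are linearly independent over $F=\Q$. For any $\mc K$, each $J_i$ lies in $\spn_\Q\{z-1,z^{-1}-1\}$, which does not contain $1$. For $\mc K=\{1\}$ we have in addition $J_1=(2-z-z^{-1})\Q$. So $U$ is both $([K],3)$-aligned and $(\{1\},2)$-aligned, which gives (c).
\end{proof}

The next two consequences return to finite-dimensional channels and to bit streams. They are proved in Appendix \ref{App:Cor}.

\begin{corollary}\label{Cor:Qudit}
Fix $K$ and $\epsilon\in(0,1)$, and let $p$ be prime. For all but a fraction $O(1/p)$ of the matrices $G\in GL_K(\F_p)$, the quantum capacity region of $\ket{\ul x}\mapsto\ket{G\ul x}$ is contained in $\mc P\log p$ and contains $\frac{1-\epsilon}5\ul1\log p$. If $K\le4$, it contains $(1-\epsilon)\mc P\log p$.
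\end{corollary}

\begin{corollary}\label{Cor:Bits}
Let $\lambda=0$, and let $U$ be as in Thm.~\ref{Thm:DoF}(b) or (c). Suppose each Tx-Rx pair may share its own finite-dimensional entangled state, of any size. Then the DoF region for bit streams is $2\mc P$. In particular, the sum capacity is $(\frac{2K}3+o(1))\log N$ bits.
\end{corollary}

\subsection{Step III: Five or More Users}\label{Sec:StepIII}

The restriction $K\le4$ in Thm.~\ref{Thm:DoF}(b) cannot be lifted by any code, structured or not.

\begin{theorem}\label{Thm:Five}
Let $K\ge5$ and let $U$ be generic. There is $c>0$ such that, whenever $\Lambda$ is large enough, every $\ul Q\in\mc Q(N,\lambda)$ satisfies
\[
\sum_jQ_j\le\Big(\frac K3-c\Big)\log\Lambda.
\]
\end{theorem}

\begin{proof}
Suppose not. By Thm.~\ref{Thm:Outer}, there is then a sequence with $\Lambda\to\infty$ along which $(\frac13-o(1))\ul1\log\Lambda$ is achievable. The following two propositions, proved in Appendices \ref{App:Field} and \ref{App:Rigid}, give a contradiction.
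\end{proof}

\begin{proposition}\label{Prop:Field}
Let $K\ge3$, and suppose $(\frac13-o(1))\ul1\log\Lambda$ is achievable along a sequence with $\Lambda\to\infty$. Then there are a subfield $\mc F\subseteq\C$, closed under complex conjugation, and nonzero numbers $b_i,c_j$, such that $p_{ij}=u_{ij}c_j/b_i$ lies in $\mc F$ if and only if $i\ne j$.
\end{proposition}

\begin{proposition}\label{Prop:Rigid}
If $K\ge5$ and $U$ is generic, no such $\mc F$, $b_i$, $c_j$ exist.
\end{proposition}

\begin{remark}
Closure under conjugation is the quantum part of Prop.~\ref{Prop:Field}. It comes from the equality of the entropies of complementary parts of a pure state. Since $v_{ji}=\bar u_{ij}$, it makes one field serve the cross gains of both $U$ and $U^{-1}$. From five users on, these cross gains determine the direct gains, so perfect alignment of the interference would align the signal with it.
\end{remark}

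\appendices

\section{Proofs of Propositions \ref{Prop:Gauss} and \ref{Prop:F64}}\label{App:Ex}

\subsection{Proof of Proposition \ref{Prop:Gauss}}
Up to a phase, Rx $i$ receives the output of a beam splitter of transmissivity $\eta$. One input is the signal of Tx $i$. The other is an independent mixture of Gaussian states, hence a mixture of pure Gaussian states. Since $-H(R_i|B_i)$ is convex in the state, it suffices to treat a pure Gaussian state, and its displacement can be removed at the output. Such a state is $S\ket{\rm vac}$ for a unitary $S$ acting linearly on the quadratures. As $S\otimes S$ commutes with the beam splitters, the channel equals $n$ pure-loss channels up to input and output unitaries. Their coherent information is at most $n\max\{0,\log\frac\eta{1-\eta}\}$, without any energy constraint \cite{WPG}. Now apply Fact \ref{Fact:Fano}.

\subsection{Converse in Proposition \ref{Prop:F64}}
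We treat any channel $\ket{\ul x}\mapsto\ket{G\ul x}$ over a field of size $\upsilon$ such that $G$ and $G^{-1}$ have no zero entry. Apply a uniformly random Weyl operator $W$ to the $n$-qudit input $A_j$, and denote the modified systems by primes. At output $i\ne j$, this acts as a Weyl operator whose shift is multiplied by $G_{ij}$ and whose phase label is multiplied by $(G^{-1})_{ji}$. That operator is again uniform. By data processing,
\[
n\log\upsilon-H(B_i|R_i)=I(W;R_iB_i')\le I(W;A_j')=n\log\upsilon-H(A_j).
\]
Hence $I(R_i;B_i)+H(A_j)\le n\log\upsilon$, and Fact \ref{Fact:Fano} gives $2Q_i+Q_j\le\log\upsilon$.

\section{Proof of Proposition \ref{Prop:Mod}}\label{App:Mod}

Let $\mu>0$ be a lower bound on the moduli of the nonzero elements of the sets $\mc Y_i-\mc Y_i$. Draw $\xi_1,\dots,\xi_M$ independently and uniformly from the disc of radius $\rho$ about zero, where $\rho^2=2KM^2\Delta^M/\mu^2$. Write $\xi\cdot y=\sum_m\xi_my_m$. For nonzero $y\in(\mc Y_i-\mc Y_i)^M$, conditioning on all but one suitable $\xi_m$ gives
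\[
\Pr\{|\xi\cdot y|<M\}\le M^2/(\mu\rho)^2.
\]
By the union bound, we can fix $\xi$ such that, for each $i$, the points $\xi\cdot y$ with $y\in\mc Y_i^M$ are at mutual distance at least $M$. The same then holds for each $\mc X_j^M$, because $u_{1j}(\mc X_j-\mc X_j)\subseteq\mc Y_1-\mc Y_1$ and $0<|u_{1j}|\le1$. This inclusion also gives $|\mc X_j|\le\Delta$.

Define $C_j\ket x=\ket{\xi\cdot x}_{\rm c}$ on $\ell^2(\mc X_j^M)$, and $C_i'\ket y=\ket{\xi\cdot y}_{\rm c}$ on $\ell^2(\mc Y_i^M)$. If $\mc U$ is the isometry of the label channel, then
\begin{equation}\label{Eq:Inter}
\hat U\Big(\bigotimes_jC_j\Big)=\Big(\bigotimes_iC_i'\Big)\mc U^{\otimes M}.
\end{equation}
Each of these maps $C$ satisfies $\|C^\dagger C-I\|\le\Delta^Me^{-M^2/2}$. So, as $M\to\infty$, it is within $o(1)$ in norm of the isometry $\tilde C=C(C^\dagger C)^{-1/2}$. Let Tx $j$ apply $\tilde C_j$, and let Rx $i$ apply a channel that inverts $\tilde C_i'$ on its range. By \eqref{Eq:Inter}, this simulates $\mc U^{\otimes M}$ with error $o(1)$ in the absence of loss.

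The annihilation operator satisfies $\hat aC_j=C_j\operatorname{diag}(\xi\cdot x)$. For large $M$, every state in the range of $\tilde C_j$ therefore has mean photon number at most $4\max_x|\xi\cdot x|^2\le cM^4\Delta^M$, with $c$ independent of $M$. Take the largest $M$ with $cM^5\Delta^M\le\Lambda$. Then $M=(1-o(1))\log\Lambda/\log\Delta$, and each Tx emits at most $\Lambda/M\le N$ photons.

Finally, the Kraus operator for losing no photon is $(1-\lambda)^{\hat n/2}\ge I-\lambda\hat n$, where $\hat n$ is the total photon number. Its expectation is at least $1-K/M$ in every state of the inputs and a reference. The loss thus adds an error $O(M^{-1/2})$.

\section{Proofs of Propositions \ref{Prop:Sub} and \ref{Prop:Pure}}\label{App:Outer}

\subsection{Proof of Proposition \ref{Prop:Sub}}
Displace $A$ by an independent circular Gaussian vector $W$, drawn independently in each of the $n$ positions with covariance $s\Sigma$, where $\Sigma>0$ is $m\times m$. Write $A+W$ for the result. We claim that, as $s\to\infty$,
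\begin{equation}\label{Eq:Heat}
I(W;A+W,E)=n\log\det(es\Sigma)-H(A|E)+o(1).
\end{equation}
The left side equals $H(A+W|E)-H(A|E)$. After a passive rotation, $s\Sigma$ is diagonal, with entries $s_k$. Adding noise of variance $s_k\ge1$ is the same channel as heterodyning and then preparing a thermal state of $s_k-1$ photons centred at the outcome. Concavity of conditional entropy and the photon-number bound give
\[
n\sum_kg(s_k-1)\le H(A+W|E)\le n\sum_kg(s_k+O(1)).
\]
This proves \eqref{Eq:Heat}.

Choose $\Sigma=(P^\dagger P)^{-1}$. Then $W_1=P_1W$ and $W_2=P_2W$ are independent, each with covariance $sI$. Independence and data processing give
\[
I(W;A+W,E)\ge\sum_{k=1}^2I(W_k;A+W,E)\ge\sum_{k=1}^2I(W_k;P_kA+W_k,E).
\]
Apply \eqref{Eq:Heat} to the first and last expressions. The terms in $\log(es)$ cancel, and $s\to\infty$ gives the proposition.

\subsection{Proof of Proposition \ref{Prop:Pure}}
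Let $Z$ consist of a Kraus index for each encoder and the outcomes of heterodyning all the lost light. Given $Z$, the states of the $R_jA_j$ are pure and independent. Clearly $\mathbb E\,\nu_j(Z)\le N$.

Let $\lambda>0$, and consider one transmitted mode $\hat a$. With $\hat e$ in the vacuum, the surviving and lost modes are
\[
\hat a'=\sqrt{1-\lambda}\,\hat a+\sqrt\lambda\,\hat e,\qquad \hat l=\sqrt\lambda\,\hat a-\sqrt{1-\lambda}\,\hat e.
\]
Heterodyning measures the normal operator $\zeta=\hat l+\hat f^\dagger$, where $\hat f$ is another vacuum mode. With $k^2=(1-\lambda)/\lambda$,
\[
\hat a'-k\zeta=\hat e/\sqrt\lambda-k\hat f^\dagger.
\]
Displacing $\hat a'$ by $-k\zeta$ therefore leaves $k^2\le1/\lambda$ photons on average. Removing the conditional mean leaves no more than this. Hence $\mathbb E\,\nu_j(Z)\le1/\lambda$.

\section{Alignment for Two, Three and Four Users}\label{App:Small}

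\subsection{Two and four users}
Let $X,X'$ be $K\times\frac K2$ matrices with complementary column spaces. Let $\Pi$ be the projection with $\Pi X=0$ and $\Pi X'=X'$. For diagonal $D,D'$, put
\[
U(x)=D(I-\Pi)+xD'\Pi=U(1)(I-\Pi+x\Pi).
\]
Then $xU(x)^{-1}=(x(I-\Pi)+\Pi)U(1)^{-1}$. The off-diagonal entries of row $i$ vanish at $z_i=D_{ii}/D'_{ii}$. By Lemmas \ref{Lem:Curve} (with $e=c=1$) and \ref{Lem:Gen}, it suffices to show that the map from the parameters to $U(1)$ has surjective differential somewhere.

For $K=2$, fix $X=(1,1)^T$ and $X'=(1,2)^T$. The equations $U(1)X=DX$ and $U(1)X'=D'X'$ show that $(D,D')\mapsto U(1)$ is a linear bijection.

For $K=4$, let the upper $2\times2$ blocks of $X$ and $X'$ be the identity. The lower blocks and $D,D'$ provide $16$ parameters. We show that the differential is injective at $D=I$, $D'=2I$, with lower blocks
\[
\begin{pmatrix}1&1\\1&2\end{pmatrix}\text{ for }X,\qquad\begin{pmatrix}2&2\\1&3\end{pmatrix}\text{ for }X'.
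\]
The difference of these blocks is invertible, so the column spaces are complementary. Suppose a variation, denoted by dots, leaves $U(1)$ fixed to first order. Differentiating $(U(1)-D)X=0$ gives $\dot DX=\Pi\dot X$. So $\dot D=\operatorname{diag}(e_1,\dots,e_4)$ satisfies $\dot DX=X'Y$ for a $2\times2$ matrix $Y$. The first two rows give $Y=\operatorname{diag}(e_1,e_2)$. The third gives $e_3=2e_1=2e_2$, and the fourth gives $e_4(1,2)=e_1(1,3)$. Thus $\dot D=0$. Then $\Pi\dot X=0$, so the columns of $\dot X$ lie in the column space of $X$. Their upper block is zero, so $\dot X=0$.

In the same way, $\dot D'X'=-(I-\Pi)\dot X'$. The entries of $\dot D'$ then satisfy $2e_3=e_1=e_2$ and $e_4(1,3)=e_1(1,2)$. So $\dot D'=0$ and $\dot X'=0$.

\subsection{Three users}
The entries of $V$ are algebraically independent. Let $F_0$ be generated by its off-diagonal entries, and put $a_{ij}=u_{ij}\det V$. For distinct $i,j,k$,
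\[
a_{ij}=v_{ik}v_{kj}-v_{ij}v_{kk},\qquad a_{ii}=v_{jj}v_{kk}-v_{jk}v_{kj}.
\]
Over $F_0$, the pairs $\{a_{ij},a_{ji}\}$ and $\{1,v_{kk}\}$ have the same span. For $(i,j,k)$ in cyclic order, $r_k=a_{ij}/a_{ji}$ is thus an invertible M\"obius function of $v_{kk}$ over $F_0$.

Choose $z$ transcendental over the field generated by $V$. Put $\ell_k=z-k$ for $k=1,2,3$, and define $c_k$ by $r_k=c_k\ell_{k+1}/\ell_{k+2}$, with indices modulo $3$. Then $c_1,c_2,c_3,z$ are algebraically independent over $F_0$. Take $F=F_0(c_1,c_2,c_3)$.

Since $v_{jl}\in F$ for $j\ne l$, we have $(\det V)J_1=\spn_F\{a_{11},a_{12},a_{13}\}$. Entry $(1,2)$ of $UV=I$ reads $a_{11}v_{12}+a_{12}v_{22}+a_{13}v_{32}=0$. Hence
\begin{align*}
(\det V)J_1&=\spn_F\{a_{12}v_{22},\,a_{12},\,a_{13}\}
=\spn_F\{a_{12}a_{31},\,a_{12}a_{13},\,a_{21}a_{13}\}\\
&=a_{12}a_{13}\spn_F\{r_2,1,1/r_3\}=\frac{a_{12}a_{13}}{\ell_1}\spn_F\{1,z\}.
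\end{align*}
So $\dim_FJ_1=2$.

If $1\in J_1$, then entry $(1,1)$ of $UV=I$ gives $a_{11}v_{11}\in\spn_F\{a_{11},a_{12},a_{13}\}$. View these numbers as rational functions of $z$ over $F$. The function $v_{11}$ has a pole at the point $\zeta\in F$ defined by $c_1(\zeta-2)/(\zeta-3)=v_{23}/v_{32}$. This point is transcendental over $F_0(c_2,c_3)$, whereas $a_{11},a_{12},a_{13}$ are nonzero elements of $F_0(c_2,c_3)(z)$. They are therefore finite and nonzero at $\zeta$, which is a contradiction. The other two users follow by cyclic symmetry.

\section{Proofs of Corollaries \ref{Cor:Qudit} and \ref{Cor:Bits}}\label{App:Cor}

\subsection{Proof of Corollary \ref{Cor:Qudit}}
The converse in Appendix \ref{App:Ex} applies to all but a fraction $O(1/p)$ of the matrices.

For achievability, fix a generic $U$ and a label code from the proof of Thm.~\ref{Thm:Inner}. Let $k$ be the field generated by the entries of $U$. As $k$ is infinite, there is a $k$-linear map $\varphi:\C\to k$ that is injective on each $\mc X_j$ and each $\mc Y_i$. Scale it so that it maps these sets to integer polynomials in the $u_{ij}$. Evaluating the polynomials at $G$ gives a map $\varphi_G$ from labels to $\F_p$, which turns $\ul y=U\ul x$ into $\varphi_G(\ul y)=G\varphi_G(\ul x)$. A fixed nonzero integer polynomial vanishes at a fraction $O(1/p)$ of the matrices. So, outside such a fraction, $\varphi_G$ is injective on each alphabet.

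Take the largest $M$ with $2K\Delta^M<p$. A uniformly random $\xi\in\F_p^M$ is orthogonal to a given nonzero vector with probability $1/p$. So for some $\xi$, the map $x\mapsto\sum_m\xi_m\varphi_G(x_m)$ is injective on every $\mc X_j^M$ and every $\mc Y_i^M$. This simulates $M$ uses of the label channel exactly. Use it in place of Prop.~\ref{Prop:Mod}, for each of the finitely many alignments found in Thm.~\ref{Thm:DoF}(a) and (b).

\subsection{Proof of Corollary \ref{Cor:Bits}}
Superdense coding turns each qubit into two bits, so $2\mc P$ is achievable. For the converse, let $M_i$ be the message and $E_i$ the share held by Rx $i$, and put $R_i=M_iE_i$. Since $I(M_i;E_i)=0$,
\[
I(M_i;B_iE_i)\le I(R_i;B_i)\le I(R_i;A_i)\le2H(A_i).
\]
By Fano's inequality and \eqref{Eq:Key}, achievable bit rates satisfy $C_i+\frac12C_j\le g(N)-\log|u_{ij}|^2$.

\section{Proof of Proposition \ref{Prop:Field}}\label{App:Field}

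Take a sequence of codes with $\Lambda\to\infty$, vanishing error, and rates at least $(\frac13-o(1))\log\Lambda$. By Prop.~\ref{Prop:Pure} and Markov's inequality, each code has a value of $Z$ for which all $\nu_j\le4K\Lambda$ and the error is at most four times its average. Fix this value, and displace each $A_j$ to have zero mean, which changes no entropy. We obtain pure states $\psi_{R_jA_j}$.

Let $h(\cdot)$ denote the limit of $H(\cdot)/(n\log\Lambda)$ along a fixed non-principal ultrafilter. Terms of size $O(n)$ vanish in this limit. By Fact \ref{Fact:Fano} and purity,
\begin{equation}\label{Eq:Hyp}
-h(R_i|B_i)\ge\tfrac13,\qquad h(R_i)=h(A_i)\ge\tfrac13.
\end{equation}

\subsection{Sumset inequalities for modes}
We work with finitely many independent copies of the states $\psi_{R_jA_j}$ at a time. A copy is written $S_j$ if we condition on its reference, and $A_j$ if we do not. A \emph{form} is a nonzero complex linear combination of copies. An $m$-dimensional space $\mc X$ of forms determines a subsystem of $mn$ modes, through an orthonormal basis of coefficient vectors. Define
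\[
r(\mc X)=m+h(\mc X\,|\,\text{references of the $S$-copies}).
\]
For a list of forms, $r$ is evaluated on their span.

The function $r$ is additive over disjoint sets of copies. It is monotone, because the subsystem of one further orthogonal form has $h\le1$, and so has conditional $h$ at least $-1$. It is also submodular:
\[
r(\mc X+\mc Y)+r(\mc X\cap\mc Y)\le r(\mc X)+r(\mc Y).
\]
This is Prop.~\ref{Prop:Sub} applied to the orthogonal complements of $\mc X\cap\mc Y$ in $\mc X$ and in $\mc Y$, with $E$ consisting of $\mc X\cap\mc Y$ and the references.

For forms $X,Y,Z$ on disjoint sets of copies, we obtain
\begin{align}
r(X+Y)&\ge r(X),\label{Eq:R1}\\
r(X+Y+Z)+r(Y)&\le r(X+Y)+r(Y+Z),\label{Eq:R2}\\
r(X-Z)+r(Y)&\le r(X+Y)+r(Y+Z).\label{Eq:R3}
\end{align}
These follow from submodularity applied, respectively, to the pairs of lists $(X+Y)$, $(Y)$; then $(X+Y,Z)$, $(X,Y+Z)$; and then $(X+Y,Y+Z)$, $(X,Z)$.

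Write $X\preceq Y$ if $r(X+Y)=r(Y)$ when $X$ and $Y$ are placed on disjoint copies. Write $X\sim Y$ if $X\preceq Y$ and $Y\preceq X$. The relation $\preceq$ is preserved when both sides are multiplied by a nonzero scalar. By \eqref{Eq:R1} and \eqref{Eq:R2} it is transitive, and $X\preceq Y$, $Z\preceq Y$ imply $X+Z\preceq Y$ for $X,Z$ on disjoint copies. If $X\preceq Y$ and $r(X)=r(Y)$, then $X\sim Y$.

Suppose $X\preceq X$. We claim that
\[
\mc F(X)=\{0\}\cup\{\gamma\ne0:\gamma X\preceq X\}
\]
is a field. It is closed under products by transitivity, and under inverses because $r(\gamma X)=r(X)$. It contains $-1$ by \eqref{Eq:R3}. For nonzero $\gamma,\gamma'\in\mc F(X)$, take disjoint versions $X_0,X_1,X_2$ of $X$. The lists $(X_0+\gamma X_1,\,X_2+\gamma'X_1)$ and $(X_0+X_2,\,X_1)$ each have $r\le2r(X)$, and together have $r=3r(X)$. Both spans contain $X_0+X_2+(\gamma+\gamma')X_1$, so this form has $r\le r(X)$. By \eqref{Eq:R1}, $\gamma+\gamma'\in\mc F(X)$.

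\subsection{Consequences of equality in the outer bound}
Let $j\ne i$. By \eqref{Eq:R1},
\[
1+h(B_i|R_i)=r\Big(u_{ii}S_i+\sum_{k\ne i}u_{ik}A_k\Big)\ge r(A_j)=1+h(A_j).
\]
Combining this with \eqref{Eq:Hyp} gives
\[
\tfrac13\le h(B_i)-h(B_i|R_i)-h(R_i)\le1-h(A_j)-h(A_i)\le\tfrac13.
\]
So equality holds throughout. Thus $h(R_j)=\frac13$, $r(A_j)=\frac43$, $r(S_j)=\frac23$, and
\[
r\Big(u_{ii}S_i+\sum_{k\ne i}u_{ik}A_k\Big)=\tfrac43,\qquad r\Big(\sum_ku_{ik}A_k\Big)=2.
\]
For distinct $i,j,k$, it follows that
\begin{equation}\label{Eq:Tight}
u_{ik}A_k\sim u_{ij}A_j,\qquad r(u_{ii}S_i+u_{ij}A_j)=\tfrac43,\qquad r(u_{ii}A_i+u_{ij}A_j)=2.
\end{equation}
The first two statements come from \eqref{Eq:R1}. For the third, apply \eqref{Eq:R2} with $X=u_{ii}A_i$, $Y=u_{ij}A_j$ and $Z=\sum_{k\ne i,j}u_{ik}A_k$, noting that $Z\preceq Y$.

By the first statement and transitivity, $A_j\sim c_jA_1$ for some nonzero $c_j$, including $j=1$. All $\mc F(A_j)$ are therefore the same field $\mc F$. For each $i$, choose some $j\ne i$ and put $b_i=u_{ij}c_j$. Then $p_{ik}=u_{ik}c_k/b_i$ lies in $\mc F$ exactly when $u_{ik}A_k\preceq u_{ij}A_j$. By \eqref{Eq:Tight}, this holds for $k\ne i$ and fails for $k=i$.

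\subsection{Closure under conjugation}
For two copies $(R,A)$ and $(R',A')$, the forms $C=\alpha A+\beta A'$ and $C^\perp=\bar\beta A-\bar\alpha A'$ define complementary subsystems. Purity gives $H(C)=H(C^\perp RR')$ and $H(CR)=H(C^\perp R')$. Each reference has $h=\frac13$, so
\begin{equation}\label{Eq:Dual}
r(\bar\beta S-\bar\alpha S')=r(\alpha A+\beta A')-\tfrac23,\qquad r(\bar\beta A-\bar\alpha S')=r(\alpha S+\beta A').
\end{equation}
Let $\gamma\in\mc F$ be nonzero. Apply the first identity to two copies of user $k$, with $(\alpha,\beta)=(-\gamma,1)$. It gives $\bar\gamma S_k\preceq S_k$ for every $k$.

Now fix $i\ne j$, and put $\alpha=u_{ii}$, $\beta=u_{ij}$ and $Z=\bar\beta S_i-\bar\alpha S_j$. By \eqref{Eq:Tight} and \eqref{Eq:Dual}, $r(Z)=\frac43$ and $-\bar\alpha S_j\preceq\bar\beta A_i$. Also $S_i\preceq A_i$, because $A_i\preceq A_i$ and conditioning does not increase entropy. So both terms of $Z$ are $\preceq\bar\beta A_i$. Since $r(Z)=r(A_i)$, we get $Z\sim\bar\beta A_i$. By transitivity, both terms of $\bar\gamma Z$ are also $\preceq\bar\beta A_i$. Hence
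\[
\bar\gamma\bar\beta A_i\sim\bar\gamma Z\preceq\bar\beta A_i,
\]
which says that $\bar\gamma\in\mc F$.

\section{Proof of Proposition \ref{Prop:Rigid}}\label{App:Rigid}

We first show that the linear system
\begin{equation}\label{Eq:Aux}
\sum_{k\ne i,l}y_ku_{ik}u_{kl}=(s_i+t_l)u_{il},\qquad i\ne l,
\end{equation}
in the unknowns $\ul y,\ul s,\ul t$ forces $\ul y=0$. It always has the line of solutions on which $\ul y=0$ and $\ul s=-\ul t$ is constant. Its coefficients are integer polynomials in the entries of $U$, so its rank at a generic $U$ is at least its rank at any other matrix. Take $u_{il}=1$ if $l-i\in\{1,2\}$ modulo $K$, and $u_{il}=0$ otherwise. Since $K\ge5$, the pair $(i,i+4)$ indexes an equation, and that equation reads $y_{i+2}=0$. The equations $s_i+t_{i+1}=s_i+t_{i+2}=0$ then leave only the line above. The same therefore holds for generic $U$.

Now suppose $\mc F,b_i,c_j$ are as in Prop.~\ref{Prop:Field}, and consider the system
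\begin{equation}\label{Eq:Lin}
\alpha_i\bar p_{li}+\beta_lp_{il}+\sum_{k\ne i,l}w_kp_{ik}\bar p_{lk}=0,\qquad i\ne l,
\end{equation}
in the unknowns $\ul\alpha,\ul\beta,\ul w$. Its coefficients lie in $\mc F$. Orthogonality of the rows of $U$ provides the solution
\[
w_k^0=|c_k|^{-2},\qquad\alpha_k^0=p_{kk}w_k^0,\qquad\beta_k^0=\bar p_{kk}w_k^0.
\]
Given any solution, define diagonal matrices by
\[
W_{kk}=\frac{w_k}{w_k^0},\qquad X_{kk}=\Big(\frac{\alpha_k}{\alpha_k^0}-W_{kk}\Big)u_{kk},\qquad Y_{kk}=\Big(\frac{\beta_k}{\beta_k^0}-W_{kk}\Big)v_{kk}.
\]
Multiplying \eqref{Eq:Lin} by $b_i\bar b_l$ shows that $UWV+XV+UY$ is a diagonal matrix $D$. Equivalently,
\[
UW+X+UYU=DU.
\]
The off-diagonal entries of this identity are \eqref{Eq:Aux}, with $y_k=Y_{kk}$, $s_i=D_{ii}-u_{ii}y_i$ and $t_l=-W_{ll}-u_{ll}y_l$. So $Y=0$, and $D_{ii}=W_{ll}$ for all $i\ne l$. Thus $D=W$ is scalar and $X=0$.

The solutions of \eqref{Eq:Lin} therefore form a line. As the coefficients lie in $\mc F$, this line is spanned by a vector over $\mc F$. Hence $p_{kk}=\alpha_k^0/w_k^0\in\mc F$, a contradiction.

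\end{document}
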